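\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{porism}[theorem]{Porism}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\CeqP{\ensuremath{\mathsf{C_{=}P}}}
\newcommand\GapP{\ensuremath{\mathsf{GapP}}}
\newcommand\SP{\ensuremath{\mathsf{\#P}}}
\newcommand\PP{\ensuremath{\mathsf{PP}}}
\newcommand\coNP{\ensuremath{\mathsf{coNP}}}
\newcommand\ES[1]{\ensuremath{\textsc{EqualityStanley}_{#1}}}
\newcommand\lo[1]{\underline{#1}}
\newcommand\hi[1]{\overline{#1}}

\title{Posets, Overlaps and Coincidences:\\
Equality in Stanley's Inequality is \CeqP-Complete}
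\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether equality holds in Stanley's
inequality for the linear extensions of a poset in which $k$ elements
have prescribed positions. For $k\le1$ this can be done in polynomial
time. For $k\ge2$, Chan and Pak showed that the problem lies outside the
polynomial hierarchy unless the hierarchy collapses, and they
conjectured that it is \CeqP-complete once $k$ is large enough. We prove
this conjecture for every $k\ge2$. It follows that deciding equality in
the Alexandrov--Fenchel inequality for polytopes is \CeqP-hard, and in
particular \coNP-hard.

The proof rests on a way of gluing posets under which suitably
normalized counts of linear extensions add. With it we express every
\GapP\ function, up to a positive factor, as the difference between the
numbers of linear extensions of two posets. Thus it is also
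\CeqP-complete to decide whether two posets have equally many linear
extensions, or whether a given pair of elements appears in each order
exactly half of the time.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ be a finite poset. A \emph{linear extension} of $P$ is a listing
of its elements in which $y$ precedes $y'$ whenever $y<y'$, and $e(P)$
denotes the number of these. Fix distinct elements $x,z_1,\ldots,z_k$ and
positions $c_1,\ldots,c_k$, and let $N(a)$ count the linear extensions
having $x$ in position $a$ and each $z_i$ in position $c_i$.
Stanley~\cite{Stanley} deduced from the Alexandrov--Fenchel inequality
for mixed volumes that
\begin{equation}\label{eq-stanley}
N(a)^2\;\ge\;N(a-1)\,N(a+1).
\end{equation}

The equality cases of \eqref{eq-stanley} are closely tied to the
long-standing problem of describing those of the Alexandrov--Fenchel
inequality itself. Shenfeld and van Handel~\cite{SvH} characterized them
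for $k=0$, and Ma and Shenfeld~\cite{MS} gave structural descriptions
for general $k$. Chan and Pak~\cite{CP-AF} then asked how hard it is to
\emph{decide} whether equality holds. They showed that polynomial time
suffices for $k=1$, as it does for $k=0$ by~\cite{SvH}. They also showed
that for $k\ge2$ the problem is not in the polynomial hierarchy, unless
that hierarchy collapses. In~\cite{CP-coinc} they proved a result of the
same kind for the problem of deciding whether $e(P)=e(Q)$.

These arguments use the decision problem as an oracle inside a
nondeterministic computation, so they give no hardness in the usual
sense. In the closing remarks of~\cite{CP-AF}, Chan and Pak point out
that neither $\mathsf{NP}$-hardness nor \coNP-hardness follows. They
conjecture that, for large enough $k$, the equality problem is complete
for the exact counting class \CeqP, to which it plainly belongs.

In this paper we prove that conjecture for all $k\ge2$, under
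deterministic polynomial-time many-one reductions. The complexity of the
problem is thereby determined for every $k$.

Computing $e(P)$ is known to be \SP-complete \cite{BW,DP}, but the
proofs evaluate $e$ on many posets and then do arithmetic with the
answers. A many-one reduction has to produce a single instance, so the
arithmetic must be carried out by the poset. Products are supplied by
ordinal sums. What is needed is a way to form long signed sums with very
large coefficients.

We use a product formula from the work of Blitvi\'c, Kammoun and
Steingr\'imsson~\cite{BKS} on permutations covered by a consecutive
pattern. They build posets by superimposing pieces that interact only
through prescribed overlaps, and decompose the result into a \emph{core}
and pendant chains, or \emph{branches}. When the poset is a tree whose
branches go upwards, a branch of length $\ell$ shuffles freely with the
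$M$ other elements above its point of attachment, which gives a product
of factors $\binom{M+\ell}{\ell}$.

The first part of the paper applies this product formula with the order
of the core allowed to vary. As a function of the length of one branch,
the resulting sum is essentially a rational function, and one of its
residues counts exact covers. Exact covers, and a tree formula applied
after fixing the order of some of the elements, are also used by Arenas,
Schild and Subercaseaux~\cite{ASS} in their hardness proof for N-free
posets. They pass to a limit where we take a residue.

The second part contains the main new construction. We superimpose many
posets, each cut into a lower and an upper part, so that in any linear
extension at most one of them has its two parts overlapping. Everything
outside that overlap shuffles freely, as a branch does, and the
contributions of the pieces \emph{add}. The binomial coefficients coming
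from the shuffles then serve as place values, which lets us write
coefficients of exponential size with polynomially many pieces.

Section~\ref{sec-defs} fixes the notation. In
Section~\ref{sec-branches} we count exact covers by posets with
branches, and in Section~\ref{sec-super} we develop the superposition.
The completeness theorems are proved in Section~\ref{sec-main}, and
Section~\ref{sec-open} lists some questions that remain.

\section{Definitions and Notation}\label{sec-defs}

We let $[n]=\{1,\ldots,n\}$ and $(n)_i=n(n-1)\cdots(n-i+1)$. Linear
extensions are regarded as words, whose \emph{letters} are the elements
of the poset. For subsets $X,Y$ of a poset, $X<Y$ means that every
element of $X$ is below every element of $Y$. The dual of $P$ is denoted
by $P^*$. The \emph{length} of a chain is its number of elements, and
the \emph{height} of a poset is the greatest length of a chain in it.

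\subsection{Main objects}

\begin{definition}[Split posets]
A \emph{split poset} is a finite poset $P$ partitioned into a nonempty
\emph{lower part} $B$ and a nonempty \emph{upper part} $A$, such that no
element of $A$ is below an element of $B$.
\end{definition}

\begin{definition}[Overlaps]
The \emph{overlap} of a linear extension of a split poset is the segment
running from its first letter in $A$ to its last letter in $B$. The
overlap is empty if all of $B$ precedes all of $A$. It has \emph{type}
$(i,j)$ if it contains $i$ letters of $B$ and $j$ letters of $A$. We
write $e_{ij}(P)$ for the number of linear extensions whose overlap has
type $(i,j)$, and put
$$
\rho(P)=\frac{e(P)}{e_{00}(P)}.
$$
\end{definition}

A linear extension with overlap of type $(i,j)$ thus consists of $|B|-i$
letters of $B$, then the overlap, then $|A|-j$ letters of $A$. Note that
$e_{00}(P)=e(B)e(A)>0$.

\subsection{Counting classes and decision problems}

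The class \GapP\ consists of the differences of two \SP\ functions, and
it is closed under subtraction and multiplication. A language is in
\CeqP\ if it has the form $\{\xi: g(\xi)=0\}$ for some $g\in\GapP$, and
in \PP\ if it has the form $\{\xi:g(\xi)>0\}$; see~\cite{FFK}. In
particular, $\coNP\subseteq\CeqP$. Hardness and completeness always refer
to deterministic polynomial-time many-one reductions. Posets are given
by their order relations, and integers are written in binary.

\begin{definition}
For fixed $k\ge0$, the problem \ES{k} takes as input a poset, distinct
elements $x,z_1,\ldots,z_k$ and positions $a,c_1,\ldots,c_k$, and asks
whether \eqref{eq-stanley} is an equality.
\end{definition}

Since $N(a)^2-N(a-1)N(a+1)$ is a \GapP\ function of the input, \ES{k}
belongs to \CeqP.

We use the parsimonious form of the Cook--Levin theorem~\cite{Valiant}:
for every $f\in\SP$ there is a polynomial-time map taking $\xi$ to a
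3-CNF formula with exactly $f(\xi)$ satisfying assignments. We may assume
that this formula has a variable and has no empty clause.

\section{Cores, branches and exact covers}\label{sec-branches}

In this section we write an arbitrary \GapP\ function as a linear
combination of numbers $\rho(P)$.

\subsection{A product formula}

The next lemma is the product formula for tree posets
in~\cite[Section~5.2]{BKS}, except that we allow branches of different
lengths and several branches at one vertex. It is also a case of the hook
formula for rooted trees~\cite[Section~5.1.4]{Knuth}.

\begin{lemma}\label{lem-branch}
Let $T$ consist of a chain $v_m<\cdots<v_1$, the core, and disjoint
branches of lengths $\ell_1,\ldots,\ell_p$, each of which is a chain
going upwards from one vertex of the core. If $h_i$ is the number of
elements weakly above $v_i$, then
$$
e(T)=\frac{|T|!}{\ell_1!\cdots\ell_p!\;h_1\cdots h_m}.
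$$
\end{lemma}

\begin{proof}
Every linear extension starts with $v_m$. The rest of $T$ is the disjoint
union of the branches at $v_m$ and the poset $T'$ of elements weakly
above $v_{m-1}$, where $T'$ is empty if $m=1$. Shuffling these gives
$$
e(T)=\frac{(|T|-1)!}{|T'|!\,\prod\ell!}\;e(T'),
$$
with the product taken over the lengths of the branches at $v_m$. Since
$|T|=h_m$, the formula follows by induction on $m$.
\end{proof}

\subsection{Exact covers as a residue}

\begin{definition}
A \emph{uniform system} is a list $S_1,\ldots,S_m$ of $r$-element sets
whose union $\Omega$ has $rq$ elements, for some positive integers $r$
and $q$. An \emph{exact cover} is a set of indices whose sets partition
$\Omega$.
\end{definition}

Necessarily $q\le m$, and the exact covers are the sets of $q$ indices
whose sets have union $\Omega$. The following reduction is standard.

\begin{lemma}\label{lem-cover}
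For every $f\in\SP$ there is a polynomial-time map taking $\xi$ to a
uniform system with exactly $f(\xi)$ exact covers.
\end{lemma}

\begin{proof}
Take a 3-CNF formula with $f(\xi)$ satisfying assignments. For each
variable $v$ and each clause $C$ involving $v$, introduce two points
$(v,C,0)$ and $(v,C,1)$. To a variable $v$ we associate the two sets
$$
\{(v,C,b): C\text{ involves }v\},\qquad b=0,1.
$$
To a clause $C$ we associate one set
$$
\{(v,C,1-\sigma(v)): C\text{ involves }v\}
$$
for each assignment $\sigma$ to the variables of $C$ that satisfies $C$.
All sets associated to one variable or clause $y$ have the same size.
Choose $r$ larger than all these sizes, and bring the sets associated to
$y$ up to size $r$ by adding to each the same block $W_y$ of new points.
If $q$ is the number of variables plus the number of clauses, the union
of all the sets has $rq$ points.

Because $W_y$ is nonempty, an exact cover chooses exactly one set for each
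$y$. Such a choice covers each of $(v,C,0)$ and $(v,C,1)$ exactly once if
and only if the value $b$ chosen for $v$ equals the value $\sigma(v)$
chosen for $C$. So the exact covers correspond bijectively to the
satisfying assignments.
\end{proof}

\begin{definition}\label{def-PH}
Given a uniform system and $H\ge1$, the split poset $P_H$ has the
antichain $[m]$ as its lower part. Its upper part is a disjoint union of
chains. For each $u\in\Omega$ there is a chain of length $m$, lying above
those $t\in[m]$ for which $u\in S_t$. There is one more chain, of length
$H$, lying above all of $[m]$.
\end{definition}

Put $D=m+mrq$, so that $P_H$ has $H+D$ elements.

\begin{proposition}\label{prop-residue}
Given a uniform system, one can compute in polynomial time rational
numbers $\gamma_1,\ldots,\gamma_D$ such that its number $Z$ of exact
covers is
$$
Z=\sum_{H=1}^{D}\gamma_H\,\rho(P_H).
$$
\end{proposition}

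\begin{proof}
We sort the linear extensions of $P_H$ by the order in which they list
$[m]$. Write such an order, \emph{from last to first}, as
$\tau=(t_1,\ldots,t_m)$, and let
$$
h_i(\tau)=i+m\,|S_{t_1}\cup\cdots\cup S_{t_i}|.
$$
Imposing $t_m<\cdots<t_1$ turns $P_H$ into a poset as in
Lemma~\ref{lem-branch}. The chain of $u$ lies above $t_i$ exactly when
$u\in S_{t_1}\cup\cdots\cup S_{t_i}$, so $H+h_i(\tau)$ elements are weakly
above $t_i$. Hence
$$
e(P_H)=\frac{(H+D)!}{m!^{rq}\,H!}\,F(H),
\qquad\text{where}\qquad
F(X)=\sum_\tau\prod_{i=1}^m\frac1{X+h_i(\tau)}.
$$
Since $e_{00}(P_H)=m!\,(H+D-m)!/(m!^{rq}H!)$, we obtain
\begin{equation}\label{eq-rho}
\rho(P_H)=\binom{H+D}{m}F(H).
\end{equation}

For each $\tau$ the numbers $h_1(\tau)<\cdots<h_m(\tau)$ are distinct
elements of $[D]$. Therefore
$$
\Phi(X)=F(X)\prod_{h=1}^D(X+h)
=\sum_\tau\ \prod_{h\in[D]\setminus\{h_1(\tau),\ldots,h_m(\tau)\}}(X+h)
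$$
is a polynomial of degree less than $D$. We evaluate it at $-h^*$, where
$h^*=q+mrq\in[D]$.

The term of $\tau$ vanishes at $-h^*$ unless $h_i(\tau)=h^*$ for some
$i$. In that case $i\equiv q\pmod m$, so $i=q$, and thus
$S_{t_1}\cup\cdots\cup S_{t_q}=\Omega$. The surviving orders are
therefore those for which $\{t_1,\ldots,t_q\}$ is an exact cover, and
there are $Z\,q!\,(m-q)!$ of them. Each has
$h_i(\tau)=i+mr\min(i,q)$ for all $i$. Let $\Lambda$ be the set of these
$m$ numbers, which contains $h^*$. Then
$$
\Phi(-h^*)=Z\,K,\qquad\text{where}\qquad
K=q!\,(m-q)!\prod_{h\in[D]\setminus\Lambda}(h-h^*)\ne0.
$$

On the other hand, Lagrange interpolation expresses $\Phi(-h^*)$ in terms
of the values $\Phi(H)=F(H)(H+D)!/H!$ for $H\in[D]$. By \eqref{eq-rho},
the proposition holds with
$$
\gamma_H=\frac1K\cdot\frac{(H+D)!}{H!\,\binom{H+D}{m}}
\prod_{H'\in[D]\setminus\{H\}}\frac{-h^*-H'}{H-H'}.
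$$
This is a quotient of products of $O(D)$ integers of absolute value at
most $2D$, so it can be computed in polynomial time.
\end{proof}

Applying Lemma~\ref{lem-cover} and Proposition~\ref{prop-residue} to two
\SP\ functions, subtracting, and clearing denominators gives the
following.

\begin{corollary}\label{coro-gap}
Let $g\in\GapP$. From $\xi$ one can compute in polynomial time split
posets $P_1,\ldots,P_M$, integers $\beta_1,\ldots,\beta_M$ and an integer
$\beta>0$ such that
$$
\beta\, g(\xi)=\sum_{t=1}^M\beta_t\,\rho(P_t).
$$
\end{corollary}

\section{Superposition of split posets}\label{sec-super}

Our next task is to have two posets evaluate the sum in
Corollary~\ref{coro-gap}.

\subsection{An additive invariant}

\begin{definition}[Superposition]
Let $G_1,\ldots,G_p$ be disjoint split posets, where $G_s$ has lower part
$B_s$ and upper part $A_s$. Their \emph{superposition} is their union,
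together with the relations
$$
B_s<A_t\qquad\text{for all }s\ne t.
$$
Its lower part is $B=\bigcup_s B_s$ and its upper part is
$A=\bigcup_s A_s$.
\end{definition}

All the new relations go from $B$ to $A$, and no relation goes from $A$
to $B$. So the superposition is a split poset, it induces the original
order on each $G_s$, and $B$ and $A$ are the disjoint unions of the
posets $B_s$ and $A_s$, respectively.

\begin{definition}
For a split poset $G$ with parts $B$ and $A$, and for $(i,j)\ne(0,0)$,
let
$$
\omega_{ij}(G)=(|B|)_i\,(|A|)_j\,\frac{e_{ij}(G)}{e_{00}(G)}.
$$
\end{definition}

\begin{theorem}\label{thm-additive}
If $Q$ is the superposition of $G_1,\ldots,G_p$ then, for all
$(i,j)\ne(0,0)$,
$$
\omega_{ij}(Q)=\omega_{ij}(G_1)+\cdots+\omega_{ij}(G_p).
$$
\end{theorem}

\begin{proof}
Put $L=|B|$, $U=|A|$, $L_s=|B_s|$ and $U_s=|A_s|$. If $i>L$ or $j>U$ then
both sides vanish, so assume $i\le L$ and $j\le U$.

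Consider a linear extension of $Q$ with nonempty overlap. The first
letter of the overlap lies in some $A_s$. All of $B\setminus B_s$ is below
that letter, so every letter of $B$ in the overlap lies in $B_s$. In
particular the last letter of the overlap lies in $B_s$. All of
$A\setminus A_s$ is above that letter, so every letter of $A$ in the
overlap lies in $A_s$. Thus the overlap is contained in a single $G_s$,
and it is also the overlap of the induced linear extension of $G_s$.

Conversely, take a linear extension of $G_s$ with overlap of type
$(i,j)$. Shuffle a linear extension of $B\setminus B_s$ with the $L_s-i$
letters before the overlap, and a linear extension of $A\setminus A_s$
with the $U_s-j$ letters after it. The result is a linear extension of
$Q$ with the same overlap, and each such linear extension arises exactly
once. The contribution of $G_s$ to $e_{ij}(Q)$ is therefore
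$$
e_{ij}(G_s)\;e(B\setminus B_s)\,e(A\setminus A_s)
\binom{L-i}{L_s-i}\binom{U-j}{U_s-j}.
$$
We also have
$$
e_{00}(Q)=e_{00}(G_s)\;e(B\setminus B_s)\,e(A\setminus A_s)
\binom{L}{L_s}\binom{U}{U_s}.
$$
Now $\binom{L-i}{L_s-i}\big/\binom{L}{L_s}=(L_s)_i/(L)_i$, and similarly
for the upper parts. So the contribution of $G_s$ to
$e_{ij}(Q)/e_{00}(Q)$ is $\omega_{ij}(G_s)/\bigl((L)_i(U)_j\bigr)$.
Summing over $s$ proves the theorem.
\end{proof}

\begin{example}
Let each $G_s$ be an antichain with one element in each part, so that
$\omega_{11}(G_s)=1$. The superposition of $p$ copies is the
\emph{standard example} of dimension theory. The theorem gives it
$p!^2(1+p/p^2)$ linear extensions, which is $6$ for $p=2$ and $48$ for
$p=3$.
\end{example}

\subsection{Isolating a single overlap}

The numbers $\omega_{ij}(P)$ weight the linear extensions of $P$
unequally, according to their type. We remove this dependence by
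enclosing all of $P$ in one overlap.

\begin{definition}[Frames]\label{def-frame}
Let $P$ be a split poset, and let $I>|P|$ and $s\ge0$ be integers. The
\emph{frame} $F=F(P,I,s)$ is the split poset built as follows.
\begin{enumerate}
\item Add to the lower part of $P$ a chain below all of $P$, and then to
  the upper part a chain above everything, so that each part has $I-2$
  elements. Call the result $P_0$, with parts $B_0$ and $A_0$.
\item Add elements $\lo b,\hi b$ to the lower part and $\lo a,\hi a$ to
  the upper part, with
  $$
  \lo b<P_0<\hi a,\qquad B_0<\hi b,\qquad \lo a<A_0.
  $$
\item Add to the lower part a chain $C$ of length $s$, below all other
  elements.
\end{enumerate}
Let $F_1$ be $F$ with the relation $\lo b<\lo a$ added, let $F_2$ be $F$
with $\hi b<\hi a$ added, and let $F_{12}$ be $F$ with both added.
\end{definition}

The four split posets $F,F_1,F_2,F_{12}$ have the same lower part, of
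size $I+s$, and the same upper part, of size $I$.

\begin{lemma}\label{lem-frame}
For $(i,j)\ne(0,0)$ we have
$$
\omega_{ij}(F)+\omega_{ij}(F_{12})-\omega_{ij}(F_1)-\omega_{ij}(F_2)=
\begin{cases}
I!^2\,\dbinom{I+s}{I}\,\rho(P)&\text{if }(i,j)=(I,I),\\[1ex]
0&\text{otherwise.}
\end{cases}
$$
\end{lemma}

\begin{proof}
By inclusion--exclusion,
$e_{ij}(F)+e_{ij}(F_{12})-e_{ij}(F_1)-e_{ij}(F_2)$ counts the linear
extensions of $F$ with overlap of type $(i,j)$ in which $\lo a$ precedes
$\lo b$ and $\hi a$ precedes $\hi b$. Since $\lo b<P_0<\hi a$, the linear
extensions meeting these two conditions are exactly the words
$$
C\;\,\lo a\;\,\lo b\;\,\lambda\;\,\hi a\;\,\hi b,
$$
where $\lambda$ is a linear extension of $P_0$. There are $e(P_0)=e(P)$
of them. In each, the overlap runs from $\lo a$ to $\hi b$ and has type
$(I,I)$.

For all four posets, $e_{00}$ equals $e(B_0)e(A_0)=e_{00}(P)$. It remains
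to note that $(I+s)_I\,(I)_I=I!^2\binom{I+s}{I}$.
\end{proof}

The chain $C$ therefore changes the weight by a binomial factor, while
the type stays fixed. These factors suffice for writing large integers.

\begin{lemma}\label{lem-digits}
Every integer $n$ with $0\le n<2^I$ can be written as
$$
n=\sum_{s=0}^{I-1}d_s\binom{I+s}{I},\qquad 0\le d_s\le I,
$$
and the digits $d_s$ can be found in time polynomial in $I$.
\end{lemma}

\begin{proof}
Let $b_s=\binom{I+s}{I}$. Then $b_0=1$, $b_I\ge2^I$ and
$b_{s+1}\le(I+1)b_s$. For $s=I-1,\ldots,0$ in turn, divide what remains of
$n$ by $b_s$, let $d_s$ be the quotient, and keep the remainder. The
dividend is less than $b_{s+1}$, so $d_s\le I$, and the last remainder is
zero.
\end{proof}

\subsection{Linear combinations}

\begin{theorem}\label{thm-linear}
Given split posets $P_1,\ldots,P_M$ and integers
$\beta_1,\ldots,\beta_M$, one can construct in polynomial time an integer
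$I\ge1$ and split posets $Q,Q'$ with the following properties.
\begin{enumerate}
\item $Q$ and $Q'$ have the same lower part and the same upper part.
\item $e_{ij}(Q)=e_{ij}(Q')$ whenever $(i,j)\ne(I,I)$, and both numbers
  are zero if $j>I$.
\item There is a number $\kappa>0$ such that
  $$
  e(Q)-e(Q')=\kappa\sum_{t=1}^M\beta_t\,\rho(P_t).
  $$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be the least integer with $I>|P_t|$ and $2^I>|\beta_t|$ for all
$t$. By Lemma~\ref{lem-digits}, write
$|\beta_t|=\sum_s d_{t,s}\binom{I+s}{I}$.

We form two lists of split posets, both starting with $F(P_1,I,0)$. For
each $t$ and $s$, let $F=F(P_t,I,s)$ and do the following $d_{t,s}$
times. If $\beta_t>0$, append copies of $F,F_{12}$ to the first list and
copies of $F_1,F_2$ to the second. If $\beta_t<0$, do the same with the
lists interchanged. Let $Q$ and $Q'$ be the superpositions of the two
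lists. Each list has at most $1+2MI^2$ members, with at most $3I$ elements
each, so the construction takes polynomial time.

Corresponding members of the two lists have the same lower part and the
same upper part, which gives the first property. In particular
$e_{00}(Q)=e_{00}(Q')$. Let $L$ and $U$ be the sizes of the two parts of
$Q$, and note that $L,U\ge I$.

By Theorem~\ref{thm-additive} and Lemma~\ref{lem-frame},
$\omega_{ij}(Q)=\omega_{ij}(Q')$ unless $(i,j)=(I,I)$, and
$$
\omega_{II}(Q)-\omega_{II}(Q')=I!^2\sum_{t=1}^M\beta_t\,\rho(P_t).
$$
Every member of either list has an upper part of size $I$, so
$\omega_{ij}(Q)=\omega_{ij}(Q')=0$ for $j>I$. For $i\le L$ and $j\le U$,
both $e_{ij}(Q)$ and $e_{ij}(Q')$ are obtained from the corresponding
$\omega_{ij}$ on multiplying by $e_{00}(Q)/\bigl((L)_i(U)_j\bigr)$, and
for other $(i,j)$ both vanish. This gives the second property, and the
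third with
\[
\kappa=\frac{I!^2\,e_{00}(Q)}{(L)_I\,(U)_I}.\qedhere
\]
\end{proof}

\section{Coincidences and equality cases}\label{sec-main}

Throughout this section we fix $g\in\GapP$ and an input $\xi$. We let
$I,Q,Q'$ be the result of applying Theorem~\ref{thm-linear} to the output
of Corollary~\ref{coro-gap}. These are computed from $\xi$ in polynomial
time, and
\begin{equation}\label{eq-delta}
\Delta:=e(Q)-e(Q')=\kappa\beta\, g(\xi),\qquad \kappa\beta>0.
\end{equation}
We write $n$ for the common size of $Q$ and $Q'$, $U$ for the size of
their upper parts, and $B$, $B'$ for their lower parts.

\subsection{Comparing two posets}

Since $e(P)-e(P')$ is a \GapP\ function of the pair $(P,P')$, equation
\eqref{eq-delta} gives at once:

\begin{theorem}\label{thm-coincidence}
Given posets $P$ and $P'$, it is \CeqP-complete to decide whether
$e(P)=e(P')$, and \PP-complete to decide whether $e(P)>e(P')$.
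\end{theorem}

For Stanley's inequality we need to compare ratios. For a split poset
$G$, let $G_+$ be $G$ with one new maximal element, lying above exactly
the lower part of $G$.

\begin{lemma}\label{lem-ratio}
There is a number $\theta>0$ such that
$$
e(Q)\,e(Q'_+)-e(Q_+)\,e(Q')=\theta\,g(\xi).
$$
\end{lemma}

\begin{proof}
In a linear extension of $Q$ with overlap of type $(i,j)$, the last letter
of $B$ is followed by $U-j$ letters. The new element can therefore be
inserted in $U+1-j$ places, so
$$
e(Q_+)=\sum_{i,j}(U+1-j)\,e_{ij}(Q),
$$
and likewise for $Q'$. The numbers $e_{ij}(Q)$ and $e_{ij}(Q')$ differ
only at $(I,I)$, where their difference must be $\Delta$. Hence
$e(Q_+)=e(Q'_+)+(U+1-I)\Delta$, and
\begin{align*}
e(Q)\,e(Q'_+)-e(Q_+)\,e(Q')
&=\Delta\,\bigl(e(Q'_+)-(U+1-I)\,e(Q')\bigr)\\
&=\Delta\sum_{i,j}(I-j)\,e_{ij}(Q').
\end{align*}
No term of the last sum is negative, because $e_{ij}(Q')=0$ for $j>I$,
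and the term with $(i,j)=(0,0)$ is positive. The lemma now follows from
\eqref{eq-delta}.
\end{proof}

The next proof uses the flip-flop construction of Chan and
Pak~\cite{CP-CF}.

\begin{corollary}\label{coro-balanced}
Given a poset and two of its elements $v$ and $z$, it is \CeqP-complete to
decide whether $v$ precedes $z$ in exactly half of the linear extensions,
and \PP-complete to decide whether it does so in more than half.
\end{corollary}

\begin{proof}
Both questions concern the sign of a difference of two \SP\ functions,
which gives membership. For hardness, take disjoint copies of $Q$ and
$(Q')^*$ and new elements $v,z$, with $Q<v<(Q')^*$ and $B<z<B'$. There
are $e(Q)e(Q'_+)$ linear extensions in which $v$ precedes $z$, and
$e(Q_+)e(Q')$ in which $z$ precedes $v$. Now apply Lemma~\ref{lem-ratio}.
\end{proof}

\subsection{Stanley's inequality}

Our last construction confines $x$ to three positions, in such a way that
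the three counts form an arithmetic progression. This use of two fixed
elements is due to Chan and Pak~\cite{CP-AF}. We give a version suited to
Lemma~\ref{lem-ratio}.

\begin{theorem}\label{thm-main}
For every $k\ge2$, the problem \ES{k} is \CeqP-complete.
\end{theorem}

\begin{proof}
Membership was noted in Section~\ref{sec-defs}. For hardness, first let
$k=2$. Let $R$ consist of disjoint copies of $Q$ and $(Q')^*$ and seven
new elements $z_1,z_2,x,u,y^-,y^+,w$, with the order generated by those
of $Q$ and $(Q')^*$ and by
$$
Q<z_1<\{x,u\}<z_2<(Q')^*,\qquad B<y^-<x<y^+<B'.
$$
The element $w$ is incomparable to all the others. We prescribe the
positions $c_1=n+2$ and $c_2=n+6$, and let $a=n+4$.

The letters $z_1$ and $z_2$ cut a linear extension of the prescribed kind
into three segments, of lengths $n+1$, $3$ and $n+1$. The first consists
of $Q$ and one more letter. That letter is not above $z_1$, so it is
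$y^-$ or $w$. In the same way, the last segment consists of $(Q')^*$ and
one of $y^+$ and $w$. The middle segment consists of $x$, $u$ and
whichever of $y^-,y^+,w$ is left.

This leaves the three cases in Table~\ref{table-cases}. In each of them
the relations between different segments hold automatically, so the
segments can be ordered independently. The first segment can be ordered
in $e(Q_+)$ ways if it contains $y^-$, and in $(n+1)e(Q)$ ways if it
contains $w$. For the last segment the corresponding numbers are
$e(Q'_+)$ and $(n+1)e(Q')$. The only relation within the middle segment
is $x<y^+$ in the first case and $y^-<x$ in the second, and there is none
in the third.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|l|c|}\hline
\multicolumn{3}{|c|}{extra letter} & orderings of the
  & orderings of the middle\\ \cline{1-3}
first & middle & last & two outer segments
  & with $x$ at $a-1,\ a,\ a+1$\\ \hline\hline
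$y^-$ & $y^+$ & $w$   & $m_1=(n+1)\,e(Q_+)\,e(Q')$ & $2,\ 1,\ 0$\\ \hline
$w$   & $y^-$ & $y^+$ & $m_2=(n+1)\,e(Q)\,e(Q'_+)$ & $0,\ 1,\ 2$\\ \hline
$y^-$ & $w$   & $y^+$ & $m_3=e(Q_+)\,e(Q'_+)$      & $2,\ 2,\ 2$\\ \hline
\end{tabular}
\caption{The linear extensions of $R$ with $z_1$ and $z_2$ in the
prescribed positions.}
\label{table-cases}
\end{table}

Adding up the cases, we find
$$
N(a-1)=2m_1+2m_3,\qquad N(a)=m_1+m_2+2m_3,\qquad N(a+1)=2m_2+2m_3.
$$
By Lemma~\ref{lem-ratio}, therefore,
$$
N(a)^2-N(a-1)N(a+1)=(m_2-m_1)^2=(n+1)^2\,\theta^2\,g(\xi)^2.
$$
So equality holds in \eqref{eq-stanley} if and only if $g(\xi)=0$. As $g$
was arbitrary, \ES{2} is \CeqP-hard.

For $k>2$, put a chain $z_3<\cdots<z_k$ above all of $R$ and prescribe
the last $k-2$ positions for it. This does not change the three counts.
\end{proof}

Together with the results of \cite{SvH} and \cite{CP-AF} for $k\le1$,
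Theorem~\ref{thm-main} shows that \ES{k} is solvable in polynomial time
for $k\le1$ and is \CeqP-complete for all other $k$.

\begin{porism}\label{porism-height}
Theorem~\ref{thm-coincidence} holds for posets of height at most $9$, and
\ES{2} is \CeqP-complete for posets of height at most $21$.
\end{porism}

\begin{proof}
Replace each chain introduced in Definitions~\ref{def-PH}
and~\ref{def-frame} by an antichain of the same size, with the same
relations to the other elements. In $P_H$, and in the first step of
Definition~\ref{def-frame}, this multiplies $e$ and $e_{00}$ by the same
product of factorials, so $\rho$ is unchanged. Replacing $C$ multiplies
every $e_{ij}$ of the frame by $s!$, so $\omega_{ij}$ is unchanged. Thus
Proposition~\ref{prop-residue} and Lemma~\ref{lem-frame} still hold, and
with them the rest of the argument.

Both parts of $P_H$ are now antichains. The lower part of a frame
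therefore has height at most $5$, and its upper part has height at most
$4$. So $Q$ and $Q'$ have height at most $9$, and $R$ has height at most
$9+3+9$.
\end{proof}

\subsection{The Alexandrov--Fenchel inequality}

For convex bodies $K,K',M_1,\ldots,M_{d-2}$ in $\mathbb R^d$, the
Alexandrov--Fenchel inequality for mixed volumes is
\begin{equation}\label{eq-AF}
V(K,K',\mathbf M)^2\;\ge\;V(K,K,\mathbf M)\,V(K',K',\mathbf M),
\end{equation}
where $\mathbf M$ stands for $M_1,\ldots,M_{d-2}$.

We recall the formula behind \eqref{eq-stanley}, from the proof
of~\cite[Theorem~3.2]{Stanley}. Let $v_1<v_2<v_3$ be a chain in a poset
$R$ with $d+3$ elements, and let $X$ be the set of the other elements.
The \emph{order polytope} of $X$ consists of the points $t\in[0,1]^X$
with $t_y\le t_{y'}$ whenever $y<y'$. For $0\le i\le3$, let $K_i$ be its
face on which $t_y=0$ for all $y<v_i$ and $t_y=1$ for all $y>v_{i+1}$,
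where conditions involving $v_0$ or $v_4$ are omitted. Then the number of
linear extensions of $R$ that $v_1,v_2,v_3$ cut into segments of lengths
$d_0,d_1,d_2,d_3$ is
$$
d!\;V\bigl(K_0[d_0],K_1[d_1],K_2[d_2],K_3[d_3]\bigr),
$$
where $K_i[d_i]$ denotes $d_i$ copies of $K_i$.

\begin{corollary}\label{coro-AF}
Deciding whether equality holds in \eqref{eq-AF}, for polytopes given by
linear inequalities, is \CeqP-hard and hence \coNP-hard. This is so even
if there are only four distinct polytopes, all of them faces of one order
polytope.
\end{corollary}

\begin{proof}
Apply the formula to the poset $R$ in the proof of
Theorem~\ref{thm-main}, with the chain $z_1<x<z_2$. Here $d=2n+4$. Take
$K=K_1$, $K'=K_2$ and $\mathbf M=(K_0[n+1],K_3[n+1])$. The three mixed
volumes in \eqref{eq-AF} are then $N(a)$, $N(a+1)$ and $N(a-1)$, each
divided by $d!$. So equality holds if and only if $g(\xi)=0$.
\end{proof}

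\section{Open problems and remarks}\label{sec-open}

\noindent\textbf{1.}~ Given a poset $P$ and an integer $n$, is it
\CeqP-complete to decide whether $e(P)=n$? Our reduction does not show
this. The negative terms in Lemma~\ref{lem-frame} and
Corollary~\ref{coro-gap} are absorbed by the second poset, whose number
of linear extensions we have no way to compute in polynomial time.

\medskip
\noindent\textbf{2.}~ Counting linear extensions is \SP-complete already
in height two~\cite{DP}. Can the height $9$ in
Porism~\ref{porism-height} be lowered to $2$? A superposition of posets
whose parts are antichains again has this form, so
Theorem~\ref{thm-additive} remains available. What is missing is a
substitute for the frames.

\medskip
\noindent\textbf{3.}~ Our posets have unbounded dimension, as
superpositions tend to contain large standard examples. Does
Theorem~\ref{thm-coincidence} hold for posets of dimension two?

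\medskip
\noindent\textbf{4.}~ Theorem~\ref{thm-linear} applies to arbitrary split
posets, and so turns any linear relation with integer coefficients among
the numbers $\rho(P_t)$ into a single coincidence. Is there a similar
superposition for bases of matroids? It could be used to study the
equality cases of the other inequality in~\cite{Stanley}, which concerns
those bases.

\begin{thebibliography}{99}

\bibitem{ASS} M.~Arenas, M.~A.~Schild and B.~Subercaseaux,
Hardness of counting orderings: taking gadget amplification to the limit,
arXiv:2606.29157 (2026).

\bibitem{BKS} N.~Blitvi\'c, M.~S.~Kammoun and E.~Steingr\'imsson,
Permutations, pattern covers, posets and positivity: Part I: Patterns and
posets, arXiv:2610.29846 (2026).

\bibitem{BW} G.~Brightwell and P.~Winkler,
Counting linear extensions, \emph{Order} 8 (1991), 225--242.

\bibitem{CP-AF} S.~H.~Chan and I.~Pak,
Equality cases of the Alexandrov--Fenchel inequality are not in the
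polynomial hierarchy, \emph{Forum Math. Pi} 12 (2024).

\bibitem{CP-coinc} S.~H.~Chan and I.~Pak,
Computational complexity of counting coincidences,
\emph{Theoret. Comput. Sci.} 1015 (2024).

\bibitem{CP-CF} S.~H.~Chan and I.~Pak,
Linear extensions and continued fractions, arXiv:2401.09723 (2024).

\bibitem{DP} S.~Dittmer and I.~Pak,
Counting linear extensions of restricted posets,
\emph{Electron. J. Combin.} 27 (2020); arXiv:1802.06312.

\bibitem{FFK} S.~Fenner, L.~Fortnow and S.~Kurtz,
Gap-definable counting classes,
\emph{J. Comput. System Sci.} 48 (1994), 116--148.

\bibitem{Knuth} D.~E.~Knuth,
\emph{The Art of Computer Programming}, Vol.~3, 2nd ed.,
Addison-Wesley, 1998.

\bibitem{MS} Z.~Y.~Ma and Y.~Shenfeld,
The extremals of Stanley's inequalities for partially ordered sets,
\emph{Adv. Math.} 436 (2024).

\bibitem{SvH} Y.~Shenfeld and R.~van Handel,
The extremals of the Alexandrov--Fenchel inequality for convex polytopes,
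\emph{Acta Math.} 231 (2023), 89--204.

\bibitem{Stanley} R.~P.~Stanley,
Two combinatorial applications of the Aleksandrov--Fenchel inequalities,
\emph{J. Combin. Theory Ser. A} 31 (1981), 56--65.

\bibitem{Valiant} L.~G.~Valiant,
The complexity of enumeration and reliability problems,
\emph{SIAM J. Comput.} 8 (1979), 410--421.

\end{thebibliography}

\end{document}
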